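# On the digital representation of multinomial coefficients

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $b\ge2$ and $r\ge4$ be integers. A multinomial coefficient with $r$ parts of size about $N$ has about $N$ digits in base $b$, up to a constant factor, and has no prime factor greater than $rN$. We prove that, for most of these very smooth integers, a positive proportion of the digits are nonzero. This determines the order of magnitude of their average sum of digits. The proof is effective and uses neither the Subspace Theorem nor linear forms in logarithms.

## 1. Introduction and results

It is expected, but not known, that a positive proportion of the binary digits of $3^n$, of $n!$ and of $\binom{2n}{n}$ are nonzero. These are instances of a question raised by Bugeaud [4]: can a large integer have both small prime factors and few nonzero digits? He showed that a sufficiently large and sufficiently smooth integer which is not divisible by $b$ has at least four nonzero digits in base $b$. Bugeaud and Kaneko [6] extended this to any fixed number of digits. For constructions in the opposite direction, see [10].

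The bounds in the literature are exponentially smaller than the expected ones. Stewart [15] proved that $3^n$ has $\gg(\log n)/\log\log n$ nonzero binary digits; see [5] for a recent account. Luca [12] obtained $\gg\log n$ for $n!$, and Sanna [14] gained a factor $\log\log\log n$. For central binomial coefficients, Catalan numbers and other combinatorial sequences, the papers [13, 11, 7] give bounds of order at most $\log n$, valid for almost all $n$.

We obtain a bound of the correct order for the multinomial coefficients
$$
u(n_1,\dots,n_r)=\frac{(n_1+\cdots+n_r)!}{n_1!\cdots n_r!}.
$$
When $n_1,\dots,n_r$ have comparable sizes, the greatest prime factor of $u$ is $O(\log u)$. For $n_1,\dots,n_r\le N$ there are at most $N^r$ such integers, while the integers with $O(N)$ digits, of which $cN$ are nonzero, are exponentially numerous. A direct counting argument is therefore of no use.

A *digit change* is a pair of distinct consecutive digits.

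**Theorem 1.1.** *Let $b\ge2$ and $r\ge4$ be integers and let $\varepsilon>0$. There are effectively computable positive numbers $c_1,N_1$, depending only on $b,r,\varepsilon$, with the following property. For $N\ge N_1$ and for all but at most $\varepsilon N^r$ tuples in $\{1,\dots,N\}^r$, the base-$b$ representation of $u(n_1,\dots,n_r)$ has at least $c_1N$ digit changes, hence at least $c_1N/2$ nonzero digits.*

Since $u\le r^{rN}$, this is best possible apart from the value of $c_1$. Let $s_b$ denote the sum of digits in base $b$. Taking $\varepsilon=1/2$ gives the following.

**Corollary 1.2.** *For $b\ge2$ and $r\ge4$ we have*
$$
N\ll\frac1{N^r}\sum_{1\le n_1,\dots,n_r\le N}s_b\bigl(u(n_1,\dots,n_r)\bigr)\ll N,
$$
*with effectively computable implied constants depending only on $b$ and $r$.*

We deduce Theorem 1.1 from a statement of positive entropy: the blocks of digits cannot be confined to any small dictionary.

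**Theorem 1.3.** *Let $b,r,\varepsilon$ be as above. There are effectively computable positive numbers $c_2,c_3,N_2$, depending only on $b,r,\varepsilon$, with the following property. Let $N\ge N_2$, let $\ell=\lceil c_2\log N\rceil$, and let $\mathcal W$ be a set of at most $N^{1/3}$ words of length $\ell$. Then, for all but at most $\varepsilon N^r$ tuples in $\{1,\dots,N\}^r$, there are at least $c_3N$ positions at which the block of $\ell$ consecutive digits of $u(n_1,\dots,n_r)$ does not belong to $\mathcal W$.*

The main task is to show that long periodic blocks are rare. Such a block yields a rational approximation, which may be shared by a cluster of neighbouring coefficients. We sort the clusters by size and prove that those of size about $g$ have density
$$
\ll g^{-3/4}+(\log(N/g))^{-1.02}.
$$
This bound is summable over the powers of $2$, so that only a constant factor is lost in all.

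The density bound (Proposition 3.2) resembles a consequence of the Subspace Theorem, but the dimension grows and the relevant primes vary. We prove it for most positions by sliding the configuration along a line and constructing linear relations with polynomial coefficients.

Several ingredients have well-known models. Confining the exceptions to the zeros of one determinant is in the spirit of Bombieri and Pila [2]. The rank argument is a difference analogue of Shidlovskii's lemma. Lemma 2.3 (i) is a form of the description of the Faltings–Wüstholz filtration [9] for unit equations; compare [8]. The submodularity argument in part (ii) follows the pattern of the linear versions of Kneser's theorem [1].

## 2. Auxiliary results

We use Siegel's lemma in the form given by Bombieri and Vaaler [3], combined with Hadamard's inequality.

**Theorem 2.1.** *Consider $p$ homogeneous linear equations in $q>p$ unknowns, with integer coefficients bounded in absolute value by $U\ge1$. There are $q-p$ linearly independent integer solutions, the product of whose maximum norms is at most $(\sqrt q\,U)^p$.*

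A polynomial is *integer-valued* if it maps $\mathbf Z$ to $\mathbf Z$.

**Lemma 2.2.** *Let $T$ be a positive integer and $Z>0$. Let $P\ne0$ be an integer-valued polynomial of degree at most $T$ with at least $d$ roots in $(-\infty,-Z]$, counted with multiplicity. Then*
$$
\max_{t=0,\dots,T}|P(t)|\ge2^{-T}(Z/T)^d .
$$

*Proof.* Write $P=P_0P_1$, where $P_0$ is monic of degree $d$ with roots in $(-\infty,-Z]$. If $P$ has degree $n$ and leading coefficient $\alpha$, then $n!\,\alpha$ is a nonzero integer. The finite difference of order $n-d$ of $P_1$ equals $(n-d)!\,\alpha$, which is at least $T^{-d}$ in absolute value. Hence $|P_1(t)|\ge2^{-T}T^{-d}$ for some $t$ in $\{0,\dots,T\}$. At this point $|P_0(t)|\ge Z^d$. ∎

Let $\Pi$ be a set with $m\ge2$ elements and let $a_0,\dots,a_5:\Pi\to\mathbf Z$ be functions with sum zero. For $J\subset\Pi$ put $a_l(J)=\sum_{i\in J}a_l(i)$ and, if $J$ is not empty,
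$$
D(J)=-\sum_{l=0}^5\min_{i\in J}a_l(i).
$$
Then $D(J)$ is non-negative and at most the sum of the oscillations of $a_0,\dots,a_5$ on $J$.

Call $I\subset\Pi$ a *base* of a subspace $W$ of $\mathbf Q^\Pi$ if the projection $W\to\mathbf Q^I$ is bijective. With $I$ running over the bases of $W$, and $I_0$ any one of them, put
$$
d(W)=\sum_{l=0}^5\max_Ia_l(I)=\sum_{l=0}^5\Bigl(\max_Ia_l(I)-a_l(I_0)\Bigr). \tag{2.1}
$$
Let $\mathcal H$ be the hyperplane $\sum y_i=0$. Products of vectors are taken coordinatewise.

**Lemma 2.3.** *Assume that $D(\Pi)=\gamma(m-1)$ and that $D(J)\ge\gamma(|J|-1)$ for every non-empty $J\subset\Pi$. Let $W$ be a subspace of $\mathcal H$.*

(i) *We have $d(W)\ge\gamma\dim W$.*

(ii) *If $W$ is orthogonal to a vector $\rho\in\mathbf Q^\Pi$ with distinct coordinates, then*
$$
d(W)+2\gamma(m-1-\dim W)\ge D(\Pi)+c_0\gamma m^{1/12},
$$
*where $c_0>0$ is an absolute constant.*

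*Proof.* Let $z_0$ be the minimum of $a_l$. By the greedy algorithm, $\max_Ia_l(I)$ equals $z_0\dim W$ plus the sum, over the integers $z>z_0$, of the dimension of the projection of $W$ to the coordinates with $a_l(i)\ge z$. Hence $d$ is submodular:
$$
d(W+W')+d(W\cap W')\le d(W)+d(W').
$$
Moreover, $d(\rho W)=d(W)$ whenever $\rho$ has no zero coordinate.

(i) By submodularity, among the subspaces of $\mathcal H$ which minimize $d-\gamma\dim$ there is one, say $V$, containing all the others. If $\rho\in V^\perp$ has no zero coordinate, then $\rho V$ lies in $\mathcal H$ and is a minimizer, so $\rho V\subset V$. As $V^\perp$ contains the constant vectors, this inclusion holds for every $\rho\in V^\perp$.

Thus $V^\perp$ is a unital subalgebra of $\mathbf Q^\Pi$. It therefore consists of the vectors which are constant on each block $J$ of some partition of $\Pi$. A base of $V$ omits exactly one element of each block, whence $d(V)=\sum_JD(J)\ge\gamma\dim V$.

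(ii) We may assume that $\gamma>0$ and, adding a constant, that $\rho$ has no zero coordinate. For a subspace $V$ put
$$
X(V)=d(V)/\gamma+2(m-1-\dim V)-(m-1).
$$
This function is submodular and invariant under multiplication by $\rho$. By (i), $X(V)\ge m-1-\dim V\ge0$ for $V\subset\mathcal H$. In particular $X:=X(W)\ge1$. We must show that $X\gg m^{1/12}$.

Set $W_k=W\cap\rho^{-1}W\cap\dots\cap\rho^{-(k-1)}W$. Both $W_k$ and $\rho^{-k}W$ lie in $\rho^{-k}\mathcal H$, so $X(W_{k+1})\le X(W_k)+X$. Take $k=\lceil\sqrt m\rceil$. From $X(W_k)\le kX$ we get
$$
m-\dim W_k\le2kX,\qquad d(W_k)\le\gamma(m+kX).
$$
A nonzero vector of $W_k$ is orthogonal to $1,\rho,\dots,\rho^k$, so it has more than $k$ nonzero coordinates.

Fix $l$ and identify $\Pi$ with $\{1,\dots,m\}$ in such a way that $a_l$ is non-decreasing. Two flags always have a common adapted basis. So $W_k$ has a basis whose vectors have distinct first nonzero positions, forming a set $I^-$, and distinct last nonzero positions, forming a set $I^+$. Both sets are bases of $W_k$, and (2.1) gives
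$$
\sum_{i\in I^-}\bigl(a_l(i+k)-a_l(i)\bigr)\le a_l(I^+)-a_l(I^-)\le\gamma(m+kX).
$$
By averaging, some residue class modulo $k$ contains at most $6X$ indices outside $I^-$ and contributes at most $3\gamma(m/k+X)$ to the sum on the left.

Cut $\Pi$ into the intervals $[i,i+k)$ with $i$ in this class. Discard those with $i\notin I^-$, as well as the initial segment. At most $7kX$ indices are discarded. The others form at most $7X$ runs, on each of which $a_l$ oscillates by at most $3\gamma(m/k+X)$.

Do this for the six values of $l$. At least $m-42kX$ elements remain, divided into at most $(7X)^6$ sets $J$ with $D(J)\le18\gamma(m/k+X)$. By assumption $|J|\le18(m/k+X)+1$. Hence $m\ll X^6\sqrt m+X^7$, as required. ∎

## 3. Proofs

Only four parts will vary. Fix $\eta\in(0,1)$ and integers $n_5,\dots,n_r$ in $[1,N]$. Let $s$ be their sum and $F$ the product of their factorials. Let $\mathcal B$ be the set of integer quadruples $\mathbf n=(n_1,\dots,n_4)$ in $[\eta N,N]^4$, with the maximum distance, and write
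$$
n_0=n_1+\dots+n_4+s,\qquad u(\mathbf n)=\frac{n_0!}{F\,n_1!\cdots n_4!}.
$$
More generally, for non-negative integers $\mathbf m=(m_0,\dots,m_4)$ with $k(\mathbf m):=m_1+\dots+m_4+s-m_0\ge0$, put
$$
v(\mathbf m)=\frac{m_0!\;k(\mathbf m)!}{F\,m_1!\cdots m_4!}.
$$
To an integer $g$ with $1\le g\le N/3$ we attach
$$
\lambda=\log(N/g),\qquad K=\bigl\lfloor\min\{g^{1/4},\lambda^{0.34}\}\bigr\rfloor .
$$
Up to the end of the proof of Proposition 3.3, the implied constants are effective and depend at most on $r$ and $\eta$. The symbol $o(\cdot)$ refers to $K\to\infty$, uniformly in the other variables.

### Common divisors

**Lemma 3.1.** *For all but $O(\lambda^{-1.2}N^4)$ points $\mathbf n\in\mathcal B$ the following holds. Let $\mathbf n'\in\mathcal B$ be at distance at most $g$ from $\mathbf n$. Put $m_0=\min\{n_0,n_0'\}$ and $m_l=\max\{n_l,n'_l\}$ for $1\le l\le4$. Then there is a positive integer $q$ with $\log q\ll g\lambda^{0.6}$ such that*
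$$
q\,v(\mathbf m)\in u(\mathbf n)\mathbf Z+u(\mathbf n')\mathbf Z .
$$

*Proof.* Put
$$
U=\binom{n_0}{n_0-m_0}\prod_{l=1}^4\binom{m_l}{m_l-n_l},
$$
and define $U'$ in the same way from $\mathbf n'$. The five lower entries add up to $k(\mathbf m)$, so $Uv(\mathbf m)/u(\mathbf n)$ is a multinomial coefficient. The same is true of $U'v(\mathbf m)/u(\mathbf n')$. We may thus take $q=\gcd(U,U')$.

For each $l$, one of the two corresponding factors of $U$ and $U'$ equals $1$. Also, $\binom yj$ divides $\operatorname{lcm}(y-j+1,\dots,y)$. Hence
$$
\log q\le\sum_{l\ne l'}\sum_d\Lambda(d),
$$
where $\Lambda$ is von Mangoldt's function and $d$ has a positive multiple within $4g$ of $n_l$ and one within $4g$ of $n_{l'}$.

The terms with $d\le g\lambda^{0.6}$ contribute $O(g\lambda^{0.6})$. A given $d$ occurs for $O(N^4g^2/d^2)$ points $\mathbf n$. So the remaining terms, summed over $\mathbf n$, contribute $O(N^4g\lambda^{-0.6})$. They exceed $g\lambda^{0.6}$ for only $O(\lambda^{-1.2}N^4)$ points. ∎

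### Counting rational approximations

Let $x$ be real and $\mathbf n\in\mathcal B$. We call a rational number $\rho$ a *$g$-approximation to $x$ near $\mathbf n$* if there is $\mathbf m$, with $k(\mathbf m)\ge0$ and $|m_l-n_l|\le5Kg$ for $0\le l\le4$, such that
$$
|x-\rho|\,v(\mathbf m)\le e^{-g\lambda/3},\qquad \operatorname{den}\bigl(\rho\,v(\mathbf m)\bigr)\le\exp(g\lambda K^{-1.1}). \tag{3.1}
$$
Here $\operatorname{den}$ denotes the denominator.

**Proposition 3.2.** *Assume that $K$ is sufficiently large. For all but $O(K^{-3}N^4)$ points $\mathbf n\in\mathcal B$, no real number has more than $1200K$ distinct $g$-approximations near $\mathbf n$.*

*Proof.* Set
$$
M=1200K+1,\qquad R=\lceil K^{1.92}\rceil\,g,\qquad H=R\,\lceil\exp(K^{1.01})\rceil .
$$
Since $0.34\times2.93<1$ and $\log N=\lambda+\log g$, we have
$$
K^{1.01}R+K^3\log N=o(g\lambda),\qquad 2MR\le H\le N. \tag{3.2}
$$

*Step 1. Patterns.* Let $\mathbf m$ be as in (3.1). Decrease $m_0$ and increase $m_1,\dots,m_4$, by amounts $\Delta_0,\dots,\Delta_4$ less than $\lceil g/K^2\rceil$, so that every $m_l-n_l$ becomes a multiple of $\lceil g/K^2\rceil$. If $\mathbf m'$ is the new tuple and $\Delta=\sum\Delta_l$, then
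$$
\frac{v(\mathbf m')}{v(\mathbf m)}=\binom{k(\mathbf m')}{\Delta}\frac{\Delta!}{\Delta_0!\cdots\Delta_4!}\Bigg/\left(\binom{m_0}{\Delta_0}\prod_{l=1}^4\binom{m_l'}{\Delta_l}\right).
$$
The numerator is an integer at most $e^{O(Kg)}$, and the denominator is an integer at most $e^{O(g\lambda/K^2)}$. Renaming $\mathbf m'$ as $\mathbf m$, we have $|m_l-n_l|\le6Kg$ and
$$
|x-\rho|\,v(\mathbf m)\le e^{-g\lambda/4},\qquad \operatorname{den}\bigl(\rho\,v(\mathbf m)\bigr)\le\exp(2g\lambda K^{-1.1}). \tag{3.3}
$$
We record the position of $\mathbf m$ by the six integers
$$
a_0=m_0-n_0,\qquad a_l=n_l-m_l\quad(1\le l\le4),\qquad a_5=k(\mathbf m),
$$
whose sum is zero. A list of $M$ such positions is a *pattern*. There are $K^{O(K)}$ patterns.

Discard the $O(KgN^3)$ points $\mathbf n$ for which two of $n_0/4,n_1,\dots,n_4$ differ by at most $12Kg$. Cover the remaining points by $O(N^4/H)$ segments
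$$
\{\mathbf n+t(1,1,1,1):0\le t<H\},
$$
each starting at a remaining point.

Fix a segment and a pattern. We shall show that there are at most $2MR$ values of $t$ at which $M$ distinct rationals can satisfy (3.3), with this pattern and a common $x$. This suffices, since $K^{O(K)}MR/H\le K^{-3}$ and $Kg/N\le K^{-3}$.

*Step 2. Polynomials.* With the notation of Section 2, choose a subset $\Pi$ of $\{1,\dots,M\}$, of cardinality $m\ge2$, for which $\gamma=D(\Pi)/(m-1)$ is minimal. Then Lemma 2.3 applies to $\Pi$. Since $D(J)\le30Kg$ for all $J$, we have
$$
D:=D(\Pi)\le30Kg,\qquad \gamma\le g/40 .
$$
For $i\in\Pi$, let $v_i(t)$ be the value of $v$ at the $i$-th position, taken relative to $\mathbf n+t(1,1,1,1)$. Put $\mu_l=\min_\Pi a_l$ and $j_l=a_l(i)-\mu_l$, so that $j_0+\dots+j_5=D$. Up to a nonzero factor independent of $i$, the number $v_i(t)$ equals
$$
f_i(t)=\operatorname{lcm}(1,\dots,D)^5\,\frac{j_0!\cdots j_5!}{D!}\binom{a_5(i)}{j_5}\binom{n_0+4t+a_0(i)}{j_0}\prod_{l=1}^4\binom{n_l+t-\mu_l}{j_l}.
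$$
This is an integer-valued polynomial of degree at most $D$. As $(CN/j)^j\le e^{j\lambda+Cg}$ for all positive $C$ and $j$, we have
$$
0<f_i(t)\le e^{D\lambda+O(Kg)}\qquad(0\le t\le N).
$$
The polynomial $f_i$ has $j_0$ roots within $6Kg$ of $-n_0/4$ and, for $1\le l\le4$, it has $j_l$ roots within $6Kg$ of $-n_l$. These five intervals are disjoint and lie in $(-\infty,-\eta N/2]$.

A *relation* is a vector $\mathbf c=(c_i)_{i\in\Pi}$ of integer-valued polynomials with $\sum c_if_i=0$. We write $\hat{\mathbf c}=(c_if_i)_{i\in\Pi}$.

*Step 3. Small relations.* We look for relations of the form $c_i=\sum_{\nu<R}c_{i\nu}\binom t\nu$. It is enough that $\sum c_if_i$ vanish at $t=0,\dots,R+D-1$. These are $R+D$ equations in $mR$ unknowns, with coefficients at most $e^{D\lambda+O(R)}$. By Theorem 2.1, there are $(m-1)R-D$ independent solutions whose logarithmic norms $0\le y_1\le y_2\le\cdots$ have sum at most $(R+D)(D\lambda+O(R))$.

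A $\mathbf Q(t)$-space of dimension $\kappa$ contains at most $\kappa R$ polynomial vectors of degree less than $R$ which are independent over $\mathbf Q$. We can therefore pick relations $\mathbf c^{(1)},\dots,\mathbf c^{(m-1)}$, independent over $\mathbf Q(t)$, such that $\mathbf c^{(\kappa)}$ has logarithmic norm at most $Y_\kappa:=y_{(\kappa-1)R+1}$. Since $(R-D)\sum Y_\kappa\le\sum y_\nu$, we obtain
$$
Y_1+\dots+Y_{m-1}\le D\lambda+O(D^2\lambda/R)+o(g\lambda). \tag{3.4}
$$

*Step 4. Shifts.* The quotient $v_i(t+1)/v_i(t)$ is a product of four linear polynomials divided by a product of four others. Multiply it by the product, over $\Pi$, of all these denominators. This gives $\theta_i\in\mathbf Z[t]$ of degree $4m$, with $|\theta_i(t)|\le N^{O(K)}$ for $0\le t\le2N$.

For a relation $\mathbf c$, put $\sigma\mathbf c=(\theta_i(t)c_i(t+1))_i$. Then $\widehat{\sigma\mathbf c}(t)$ is a nonzero $\mathbf Q(t)$-multiple of $\hat{\mathbf c}(t+1)$, so $\sigma\mathbf c$ is a relation. For $\nu\le m$, the relation $\sigma^\nu\mathbf c^{(\kappa)}$ has degree at most $2R$. If $R\le T\le N$, its entries at $t=0,\dots,T$ are bounded by
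$$
\exp\bigl(Y_\kappa+O(R\log(2T/R)+K^2\log N)\bigr). \tag{3.5}
$$

Let $w_0$ be the number of indices $\kappa$ with $Y_\kappa\le g\lambda/10$. Let $V$ be the $\mathbf Q(t)$-span of the vectors $\hat{\mathbf c}^{(\kappa)}(t+\nu)$ with $\kappa\le w_0$ and $0\le\nu\le m$. The span stops growing after at most $m$ shifts, so $V$ is invariant under $t\mapsto t+1$. The entries of its reduced echelon basis are then periodic rational functions, hence constants. Thus $V=W\otimes\mathbf Q(t)$ for a subspace $W$ of $\mathcal H$. Put $w=\dim W$.

Complete $\mathbf c^{(1)},\dots,\mathbf c^{(w_0)}$ with $w-w_0$ of their shifts to a $w\times m$ matrix $\mathcal C$ of rank $w$. Let $\Delta_I$ denote its maximal minors. They are integer-valued, of degree at most $T=2MR$. Since $Y_\kappa>g\lambda/10$ for $\kappa>w_0$, it follows from (3.5) and (3.2) that
$$
\log|\Delta_I(t)|\le Y_1+\dots+Y_w+o(g\lambda)\qquad(t=0,\dots,T). \tag{3.6}
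$$

*Step 5. The subspace $W$.* The vectors $\hat{\mathbf c}$ attached to the rows of $\mathcal C$ form a basis of $W\otimes\mathbf Q(t)$. Consequently, as $I$ runs over the bases of $W$, the polynomials $\Delta_I\prod_{i\in I}f_i$ are nonzero constant multiples of one another.

Take a base $I_0$ which maximizes $a_5$. For $0\le l\le4$, the polynomial $\Delta_{I_0}$ has at least $\max_Ia_l(I)-a_l(I_0)$ roots in the $l$-th interval of Step 2. By (2.1), it has at least $d(W)$ roots in $(-\infty,-\eta N/2]$.

We have $d(W)\le T$ and $\log(\eta N/(2T))=\lambda-O(\log K)$. So Lemma 2.2 and (3.6) give
$$
d(W)\lambda\le Y_1+\dots+Y_w+o(g\lambda).
$$
Combining this with (3.4), we get
$$
d(W)+(m-1-w)\,g/10\le D+O(D^2/R)+o(g). \tag{3.7}
$$

Suppose that $W$ is orthogonal to a rational vector with distinct coordinates. Then $w\le m-2$. By (3.7), Lemma 2.3 (ii) and $\gamma\le g/40$,
$$
c_0\gamma m^{1/12}+g/20\le O(\gamma^2m^2/R)+o(g).
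$$
However, $\gamma^2m^2/R\le\gamma m^{1/12}\cdot gM^{23/12}/R$, and $gM^{23/12}/R=o(1)$ because $23/12<1.92$. This is a contradiction. Hence *every rational vector orthogonal to $W$ has two equal coordinates.*

*Step 6. Specialization.* Let $0\le t<H$ be an integer which is not one of the at most $2MR$ zeros of $\Delta_{I_0}$. By (3.5) and (3.2), the rows $(c_i)$ of $\mathcal C(t)$ are integer vectors with entries at most $e^{g\lambda/9}$, and the vectors $(c_iv_i(t))_i$ span $W$.

Let $x$ and $\rho_1,\dots,\rho_M$ satisfy (3.3) at this value of $t$. For each row, the number
$$
\sum_{i\in\Pi}c_iv_i(t)\rho_i=\sum_{i\in\Pi}c_iv_i(t)(\rho_i-x)
$$
has denominator at most $\exp(2Mg\lambda K^{-1.1})=e^{o(g\lambda)}$ and absolute value at most $Me^{g\lambda/9-g\lambda/4}$. It is therefore zero. So $(\rho_i)_{i\in\Pi}$ is orthogonal to $W$, and two of the $\rho_i$ coincide. ∎

### Summation over the scales

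We write $\|\cdot\|$ for the distance to the nearest integer.

**Proposition 3.3.** *Let $A\ge1$ and $\delta>0$. There are effectively computable numbers $B\ge1$ and $c\in(0,\eta/2]$, depending only on $r,\eta,A,\delta$, with the following property. For $N$ large enough, there is a set $\mathcal X\subset\mathcal B$ of cardinality at most $\delta N^4$ such that, for every $x>0$, at most $\delta cN^4$ points $\mathbf n\in\mathcal B\setminus\mathcal X$ satisfy*
$$
1\le x\,u(\mathbf n)\le e^{cN}\quad\text{and}\quad\min_{1\le q\le N^A}\|q\,x\,u(\mathbf n)\|\le N^{-B}. \tag{3.8}
$$

*Proof.* Let $B$ be a large power of $2$, let $c$ be small, and let $g$ run over the powers of $2$ in $[B,2cN]$. Then all the corresponding values of $K$ are large, and
$$
\Sigma:=\sum_gK^{-3}\ll B^{-3/4}+(\log(1/c))^{-0.02}
$$
is as small as we wish. Let $\mathcal X$ be the union over $g$ of the exceptional sets of Lemma 3.1 and Proposition 3.2. It has $O(\Sigma N^4)$ elements.

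Let $\mathcal D$ be the set of points of $\mathcal B\setminus\mathcal X$ satisfying (3.8). For each $\mathbf n\in\mathcal D$ choose a rational number $\rho(\mathbf n)>0$ with
$$
|x-\rho(\mathbf n)|\,u(\mathbf n)\le N^{-B},\qquad\operatorname{den}\bigl(\rho(\mathbf n)u(\mathbf n)\bigr)\le N^A .
$$
The *cluster* of $\mathbf n$ is the set of $\mathbf n'\in\mathcal D$ at distance at most $cN$ from $\mathbf n$ such that $\rho(\mathbf n')=\rho(\mathbf n)$. The *size* of $\mathbf n$ is the least power of two $g\ge B$ such that the cluster lies within distance $g$ of $\mathbf n$.

Let $\mathbf n$ have size $g$ and put $\rho=\rho(\mathbf n)$. We claim that $Kg\le cN$, and that (3.1) holds for some $\mathbf m$ with $|m_l-n_l|\le4g$.

If $g=B$, take $\mathbf m=(n_0,\dots,n_4)$; the claim is then clear for $N$ large.

If $g>B$, the cluster contains a point $\mathbf n'$ whose distance from $\mathbf n$ lies in $(g/2,g]$. Take $\mathbf m$ as in Lemma 3.1. Then $g/2<k(\mathbf m)\le4g$, and $v(\mathbf m)/u(\mathbf n)$ is $k(\mathbf m)!$ divided by a product of $k(\mathbf m)$ integers greater than $\eta N$. Hence
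$$
v(\mathbf m)/u(\mathbf n)\le\bigl(4g/(\eta N)\bigr)^{g/2}\le e^{-g\lambda/3}.
$$
By Lemma 3.1, the denominator of $\rho v(\mathbf m)$ is at most $N^{2A}e^{O(g\lambda^{0.6})}$. This is at most $\exp(g\lambda K^{-1.1})$ when $B$ and $1/c$ are large, which proves (3.1). Since $\rho>0$, we also get
$$
\exp(-g\lambda K^{-1.1})\le\rho\,v(\mathbf m)\le2e^{cN-g\lambda/3}.
$$
Thus $Kg\le g\lambda/4\le cN$, and the claim is proved.

Now fix a size $g$ which occurs, and tile $\mathbf Z^4$ by cubes of side $Kg$. Consider a cube containing a point $\mathbf n^*$ of size $g$. For every point $\mathbf n$ of size $g$ in this cube, $\rho(\mathbf n)$ is a $g$-approximation to $x$ near $\mathbf n^*$. As $\mathbf n^*\notin\mathcal X$, at most $1200K$ values of $\rho$ occur. Each occurs at most $(2g+1)^4$ times, because $Kg\le cN$. So the points of size $g$ fill a proportion $O(K^{-3})$ of the cube.

These cubes lie in $[\eta N/2,2N]^4$. In this box, adding $1$ to a coordinate multiplies $u$ by a factor between $1+\eta/2$ and $O(1)$. Hence all points of these cubes satisfy $|\log(xu)|\ll cN$, and there are only $O(cN^4)$ such points. Summing over $g$, we find that $\mathcal D$ has $O(\Sigma cN^4)$ elements. It remains to take $\Sigma$ small enough. ∎

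### Proof of Theorem 1.3

Assume that $\varepsilon<1$ and set
$$
\eta=\varepsilon/8,\quad h_0=\lceil8/\varepsilon\rceil,\quad\varepsilon_1=\frac{\varepsilon}{4h_0},\quad A=4h_0,\quad\delta=\frac{\varepsilon_1}{16\,r\log r}.
$$
Let $B$ and $c$ be given by Proposition 3.3, and put
$$
c_2=\frac{A+B+1}{\log b},\qquad c_3=\frac{c}{8\log b},\qquad Q=\frac{cN}{2\log b}.
$$
Implied constants may now depend on $b,r,\varepsilon$, and $N$ is large.

Fix $n_5,\dots,n_r$. Let $\mathcal E$ be the set of $\mathbf n\in\mathcal B$ for which fewer than $c_3N$ blocks of $u(\mathbf n)$ lie outside $\mathcal W$. At most $\varepsilon N^4/2$ quadruples lie outside $\mathcal B$, so it is enough to show that $|\mathcal E|\le\varepsilon N^4/2$. Suppose the contrary.

On each line parallel to the first axis, all but at most $N/h_0+1$ points of $\mathcal E$ are followed by another one within distance $h_0$. Hence there is $h\le h_0$ such that at least $\varepsilon_1N^4$ points $\mathbf n\in\mathcal E$ have $\mathbf n'=\mathbf n+(h,0,0,0)\in\mathcal E$. At least half of them lie outside $\mathcal X$.

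For each of these, there are at least $Q$ integers $a$ with $1\le u(\mathbf n)/b^a\le e^{cN}$. Since $2^{\eta N}\le u(\mathbf n)\le r^{rN}$, they satisfy $\ell\le a\le rN(\log r)/\log b$. For at least $Q-2c_3N=Q/2$ of them, the digits of $u(\mathbf n)$ in positions $a-1,\dots,a-\ell$ form a word of $\mathcal W$, and so do those of $u(\mathbf n')$. This gives at least $\varepsilon_1QN^4/4$ pairs $(\mathbf n,a)$.

Apply Proposition 3.3 with $x=b^{-a}$ for each $a$. At most $\varepsilon_1QN^4/8$ of these pairs satisfy (3.8). The other pairs involve $\gg N^4$ distinct points $\mathbf n$. By the pigeonhole principle, $\gg N^{4-2/3}$ of them, with distinct $\mathbf n$, give the same two words.

Let $(\mathbf n,a)$ be one of these pairs and put
$$
y=u(\mathbf n)/b^a,\qquad y'=u(\mathbf n')/b^a,\qquad P=\prod_{i=1}^h(n_0+i),\qquad P'=\prod_{i=1}^h(n_1+i).
$$
Then $Py=P'y'$ and $P,P'\le N^{A/2}$. Let a tilde denote the same quantities for a second pair. As the words agree, $\|y-\tilde y\|$ and $\|y'-\tilde y'\|$ are at most $b^{-\ell}$. Hence $\|\tilde Py-\tilde P'y'\|\le2N^{A/2}b^{-\ell}$. Multiplying by $P'$, we obtain
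$$
\|(P'\tilde P-P\tilde P')\,y\|\le2N^Ab^{-\ell}\le N^{-B}.
$$
Since (3.8) fails, $P/P'=\tilde P/\tilde P'$. But $P/P'$ is a strictly increasing function of $n_2$, so it takes a given value at no more than $N^3$ points. This contradiction completes the proof. ∎

### Proof of Theorem 1.1

Let $\mathcal W$ be the set of words of length $\ell$ with at most $\tau\ell$ digit changes. It has at most $b(eb/\tau)^{\tau\ell}$ elements. This is at most $N^{1/3}$ if $\tau>0$ is small enough in terms of $b$ and $c_2$, and $N$ is large. Each digit change lies in at most $\ell$ blocks. So Theorem 1.3 gives the result with $c_1=\tau c_3$. ∎

## 4. Additional remarks

Our theorems allow a set of exceptions. They do not improve the bounds of [4, 6, 15] for an individual smooth integer.

The assumption $r\ge4$ is needed in the summation over the scales. With $r$ moving parts, $O(K)$ clusters of size $g$ fill a proportion $O(K^{1-r})$ of a cube of side $Kg$. We can take $K$ slightly larger than $\lambda^{1/3}$, thanks to part (ii) of Lemma 2.3, and this is just enough when $r=4$. Part (i) alone would serve for $r\ge5$. The classical cases remain open.

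**Problem 4.1.** *Prove Theorem 1.1 for $r=2$ and $r=3$. Prove that the average of $s_b(n!)$ over $n\le N$ is $\gg N\log N$.*

The digit changes that we find lie among the leading digits, in a portion of the representation which shrinks with $\varepsilon$. The reason is that Proposition 3.2 says nothing when $g$ is comparable to $N$.

**Problem 4.2.** *Show that $c_1$ in Theorem 1.1 can be chosen independently of $\varepsilon$.*
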